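# A Short Proof of the Oracle Inequality for Regression with Repeated Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating a mean function from $n$ subjects, each measured $m$ times, is a basic task in longitudinal and functional data analysis. The theory of deep regression for this problem rests on an oracle inequality of Yan, Yao and Zhou, stated in terms of a Rademacher fixed point. Their proof applies Talagrand's concentration inequality to three weighted empirical processes. We give a short proof that uses one process, needs no variance bound for it, and replaces Talagrand's inequality by a first-passage argument of a few lines. No result deeper than Jensen's inequality is quoted in this proof. It covers every sampling frequency, nonconvex classes, and sub-exponential subject effects and noise, with the original logarithmic factors. It also identifies a scale normalization implicit in the original statement and gives the correct bound without it. The entropy bounds and the phase transition for deep networks follow as consequences.

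## 1 Introduction

### 1.1 Literature Review

In longitudinal and functional data, measurements on one subject are dependent, while different subjects are independent. Cai and Yuan (2011) and Zhang and Wang (2016) showed that the error of mean estimation passes from a nonparametric rate in $nm$ to the parametric rate $n^{-1}$ as the sampling frequency $m$ grows. Deep neural network (DNN) regression was first analyzed for independent observations (Schmidt-Hieber, 2020; Kohler and Langer, 2021; Jiao et al., 2023).

Yan, Yao and Zhou (2025) joined these two lines. Their main result, Theorem 2.1, is an oracle inequality for pooled least squares over a general bounded class, and all their upper rates for DNNs are derived from it. Recently, Li (2026) treated generalized responses using a finite net and Bernstein's inequality. That result assumes bounded subject effects and finite entropy in the uniform norm, so it does not contain the fixed point inequality.

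Fixed point bounds for independent data were developed by Bartlett et al. (2005) and Koltchinskii (2006), using Talagrand's inequality and the peeling device (see van de Geer, 2000). Bartlett and Mendelson (2006, Section 4) remarked that Talagrand's inequality can often be avoided if polynomial dependence on the confidence level is acceptable. Kuchibhotla and Patra (2022) combined peeling with a truncation of the least squares process to handle heavy tails. Liang et al. (2015) localized by subtracting a quadratic term inside the supremum, and Kanade et al. (2022) compared the resulting offset complexity with the classical fixed point for i.i.d. samples. We draw on all of these ideas.

### 1.2 Challenges of an Elementary Proof

The fixed point condition controls only the mean of a supremum over a ball of deterministic radius, whereas the estimator lies at a random distance from the target. Let $\rho$ be the desired rate. Peeling and Markov's inequality bound the probability that the squared error exceeds $r$ by a multiple of $\sqrt{\rho/r}$. Integrating this tail gives $\sqrt\rho$ instead of $\rho$. Moreover, no finite net is supplied, the class need not be star-shaped, and the observations are not identically distributed given the subjects.

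Yan et al. (2025) therefore treat the quadratic term, the subject term and the noise term separately. For each, they form a ratio process, peel it, bound its variance, apply Talagrand's inequality and integrate the tail.

### 1.3 Our Contributions

(1) We reduce the theorem to a single supremum by centering the whole squared loss conditionally on the subjects. The conditioning, and the treatment of the average subject effect, are due to Yan et al. (2025).

(2) We bound this supremum from first moments alone. On the ball of squared radius $4^k\rho$, the process exceeds its quadratic offset by $O(2^{-k}\rho)$ in expectation, and these excesses are summable. The tool is Lemma S.1, a simple form of the inequality of Hoffmann-Jørgensen (1974). We prove it in full and claim no novelty for it. Our observation is that it suffices for the theorem.

(3) We obtain the original bound whenever its scale factor $\iota_{nm}$ is at least one. For small $\iota_{nm}$ the printed bound is false, and the same proof gives the sharp correction (Remark 2.1).

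**Table 1.** Ingredients of the two proofs.

| | Yan et al. (2025) | This paper |
|---|---|---|
| Processes localized | three ratio processes | one unweighted process |
| Variance bounds for these processes | three | none |
| Uses of Talagrand's inequality | three | none |
| Truncations | two | one |
| Empirical process results quoted | concentration, symmetrization, contraction | none |

### 1.4 Organization

Section 2 gives the model and the oracle inequalities. Section 3 recovers the DNN rate for Hölder functions, and Section 4 concludes. The lemmas and all proofs are in the Supplement that follows.

## 2 Model Estimation and Oracle Inequalities

### 2.1 Model and Estimation

We observe

$$Y_{ij}=f^\circ(X_{ij})+U_i(X_{ij})+\epsilon_{ij},\qquad 1\le i\le n,\ 1\le j\le m. \tag{2.1}$$

The $U_i$ are i.i.d. continuous random functions with mean zero. The $X_{ij}$ are i.i.d. with law $\mathcal P_X$ on $\Omega\subseteq[0,1]^d$, and the $\epsilon_{ij}$ have mean zero. All these random elements are mutually independent. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathcal P_X)$.

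For a class $\mathcal F_{nm}$, the pooled estimator and its prediction error are

$$\hat f_{nm}\in\arg\min_{f\in\mathcal F_{nm}}\frac1{nm}\sum_{i,j}\big(Y_{ij}-f(X_{ij})\big)^2,\qquad \mathcal E_{f^\circ}(\hat f_{nm})=\mathbb E\|\hat f_{nm}-f^\circ\|^2. \tag{2.2}$$

We adopt the usual measurability conventions. The estimator is measurable, and $\mathcal F_{nm}$ has a countable subclass from which every member can be obtained as a pointwise limit of a sequence.

Let $\mathcal T_\beta t=\max\{-\beta,\min\{t,\beta\}\}$ and $t_+=\max\{t,0\}$. The class $\mathcal{FNN}(d,L,W,\beta)$ consists of the functions $\mathcal T_\beta f$, where $f$ is a fully connected ReLU network on $\mathbb R^d$ of depth at most $L$ and width at most $W$. Networks with rational weights provide the countable subclass.

### 2.2 Oracle Inequalities

**Assumption 1 (Boundedness).** For some $B_1>0$, we have $\|f^\circ\|_\infty\le B_1$ and $\|f\|_\infty\le B_1$ for all $f\in\mathcal F_{nm}$.

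**Assumption 2 (Sub-exponential tails).** For some $B_2,B_3\ge0$ and all $i,j$,

$$\mathbb E\exp\{|U_i(X_{ij})|/B_2\}\le2,\qquad \mathbb E\exp\{|\epsilon_{ij}|/B_3\}\le2.$$

A zero constant means that the corresponding variable vanishes almost surely.

Yan et al. (2025) print $1$ on the right of these two inequalities, which would force both variables to vanish. Assumption 2 is the standard, weaker condition.

Let $\sigma_{ij}$ be independent uniform signs, independent of the data, and put

$$R(r)=\mathbb E\sup_{f\in\mathcal F_{nm}:\ \|f-f^\circ\|^2\le r}\Big|\frac1{nm}\sum_{i,j}\sigma_{ij}(f-f^\circ)(X_{ij})\Big|.$$

As in Yan et al. (2025), this means the supremum of the corresponding expectations over finite subclasses. It is zero if the ball is empty.

**Definition 2.1 (Rademacher fixed point).** A number $r^*_{nm}>0$ is a Rademacher fixed point of $\mathcal F_{nm}$ if there is a function $\phi\ge R$ on $[r^*_{nm},\infty)$ such that $\phi(r)/\sqrt r$ is nonincreasing and $\phi(r^*_{nm})\le r^*_{nm}$.

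Since $R$ is nondecreasing, the definition implies

$$R(r)\le\max\big\{r^*_{nm},\sqrt{r\,r^*_{nm}}\big\}\qquad\text{for all }r>0. \tag{2.3}$$

Set $\iota_{nm}=B_1^2+B_2^2(\log n)^2+B_3^2(\log nm)^2$.

**Theorem 2.1.** *There is a universal constant $c_1$ such that, under Assumptions 1 and 2, for all $n,m\ge1$,*

$$\mathcal E_{f^\circ}(\hat f_{nm})\le2\inf_{f\in\mathcal F_{nm}}\|f-f^\circ\|^2+c_1\Big(\frac{B_1^2+B_2^2}{n}+r^*_{nm}\max\{\iota_{nm},\sqrt{\iota_{nm}}\}+\frac{\iota_{nm}}{nm}\Big). \tag{2.4}$$

*In particular, if $\iota_{nm}\ge1$, as is the case when $B_1\ge1$, then*

$$\mathcal E_{f^\circ}(\hat f_{nm})\le2\inf_{f\in\mathcal F_{nm}}\|f-f^\circ\|^2+c_1\Big(\frac{B_1^2+B_2^2}{n}+\Big(r^*_{nm}+\frac1{nm}\Big)\iota_{nm}\Big). \tag{2.5}$$

Inequality (2.5) is Theorem 2.1 of Yan et al. (2025), with the explicit constant $2$ on the approximation error.

**Remark 2.1.** The original statement leaves two points implicit, and it fails without them. In both examples below, $m=1$, $\mathcal P_X$ is uniform on $[0,1]$, $f^\circ=0$ and $B_2=B_3=0$.

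(i) *Scale.* The original proof uses $\phi$ at a radius of order $B_1^2r^*_{nm}$, which must be at least $r^*_{nm}$. It thus treats $B_1$ as bounded below. To see what happens otherwise, let $B_1=\lambda<1$. Divide $[0,1]$ into $2n$ equal intervals, and take all $\{0,\lambda\}$-valued functions that are constant on each. Then $\iota_{nm}=\lambda^2$, and $\phi\equiv\lambda$ shows that $r^*_{nm}=\lambda$ is a fixed point.

The function equal to $\lambda$ exactly on the intervals with no design point is a minimizer in (2.2). Its error is at least $\lambda^2/2=r^*_{nm}\sqrt{\iota_{nm}}/2$, while the right side of (2.5) is $c_1\lambda^2(\lambda+2/n)$. So (2.5) fails for small $\lambda$ and large $n$, and the factor $\sqrt{\iota_{nm}}$ in (2.4) has the right order.

(ii) *Measurability.* Take the zero function together with the indicators of all cofinite sets. Finite subclasses give $r^*_{nm}=1/n$. Yet the indicator of the complement of the design is a minimizer with error $1$. A convention such as that of Section 2.1 is therefore necessary.

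The entropy forms of the inequality also need no concentration theorem. Let $\mathcal N$ be the number of balls of radius $B_1/(nm)$ needed to cover $\mathcal F_{nm}$ in the empirical norm, defined by $\|g\|_{\mathcal X}^2=(nm)^{-1}\sum_{i,j}g(X_{ij})^2$.

**Corollary 2.1.** *Under Assumptions 1 and 2, with $H=1+\mathbb E\log\mathcal N$ and a universal constant $c_2$,*

$$\mathcal E_{f^\circ}(\hat f_{nm})\le2\inf_{f\in\mathcal F_{nm}}\|f-f^\circ\|^2+c_2\Big(\frac{B_1^2+B_2^2}{n}+\frac{\iota_{nm}H}{nm}\Big).$$

*If $nm\ge2$ and the subgraphs of $\mathcal F_{nm}$ have VC dimension at most $V$, where $V\ge2$, then $H$ may be replaced by $V\log nm$.*

## 3 Hölder Space and Phase Transition

Let $\Omega=[0,1]^d$ and $s>0$, and let $s_0$ be the largest integer strictly below $s$.

**Assumption 3 (Hölder smoothness).** The partial derivatives of $f^\circ$ of order at most $s_0$ are bounded by $B_4$. Those of order $s_0$ are $(s-s_0)$-Hölder with constant $B_4$.

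Corollary 2.1 and known properties of networks give Theorem 3.1 of Yan et al. (2025), by the same balancing of errors as in that paper.

**Theorem 3.1.** *There is a constant $c_3=c_3(s,d)$ with the following property. Suppose Assumptions 1–3 hold, $nm\ge2$, and $\mathcal F_{nm}=\mathcal{FNN}(d,c_3L\log L,c_3W\log W,B_1)$ for integers $L,W\ge3$ with*

$$LW\asymp(nm)^{d/(4s+2d)}(\log nm)^{-4d/(2s+d)}.$$

*Then, for a constant $c_4$ independent of $n$ and $m$,*

$$\mathcal E_{f^\circ}(\hat f_{nm})\le c_4\big(n^{-1}+(nm)^{-2s/(2s+d)}(\log nm)^{16s/(2s+d)}\big).$$

Up to logarithms, the two terms balance at $m\asymp n^{d/(2s)}$. This is the transition between sparse and dense designs.

## 4 Conclusion and Discussion

The fixed point inequality for repeated measurements needs much less than exponential concentration. A bound on expected excesses, obtained by stopping the partial sums, already makes the peeling series converge. Since that bound involves no variance and no common distribution, it applies directly to the whole loss given the subjects.

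The other upper rates of Yan et al. (2025) combine the VC form of the oracle inequality with approximation theorems, so their probabilistic part simplifies in the same way. We have not revisited those approximation theorems or the minimax lower bounds.

---

# Supplement

## S.1 Technical Lemmas

Both lemmas are classical in substance (see Ledoux and Talagrand, 1991, Chapters 4 and 6), and both are proved in Section S.3. Let $G$ be a finite set. For $w\in\mathbb R^G$ put $p(w)=\max_{g\in G}w(g)_+$. The function $p$ is nonnegative, convex and subadditive.

**Lemma S.1 (Expected excess).** *Let $w_1,\dots,w_N$ be independent mean-zero random vectors in $\mathbb R^G$ with $p(w_l)\le b$. Put $M=p(w_1+\dots+w_N)$ and $\mu=b+\mathbb EM$. Then*

$$\mathbb E(M-2t)_+\le\mu^3/t^2\qquad\text{for all }t>0.$$

**Lemma S.2 (Symmetrization and contraction).** *Let $(h_l,u_l)$, $1\le l\le N$, be independent pairs of bounded random vectors in $\mathbb R^G$. Suppose $|h_l(g)-h_l(g')|\le K|u_l(g)-u_l(g')|$ for all $l,g,g'$. Then, with independent uniform signs $\sigma_l$,*

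$$\mathbb E\max_{g\in G}\sum_l\big(\mathbb Eh_l(g)-h_l(g)\big)\le2K\,\mathbb E\max_{g\in G}\sum_l\sigma_lu_l(g).$$

## S.2 Proofs of Theorems and Corollaries

Write $N=nm$ and drop the subscript $nm$.

**Proof of Theorem 2.1.** Put

$$\mathcal G=\mathcal F-f^\circ,\qquad \hat g=\hat f-f^\circ,\qquad \xi_{ij}=U_i(X_{ij})+\epsilon_{ij},\qquad \bar U=\frac1n\sum_iU_i.$$

Let $\mathbb E_U$ denote expectation with $U_1,\dots,U_n$ held fixed. Under it, the pairs $(X_{ij},\xi_{ij})$ are independent and each $X_{ij}$ has law $\mathcal P_X$. Fix $\beta\ge0$ and set

$$K=4B_1+2\beta,\qquad \rho=\max\{K,K^2\}\,r^*+K^2/N.$$

*Step 1. Reduction to one supremum.* Expanding the square in (2.2) shows that $\hat g$ minimizes

$$Q(g)=\frac1N\sum_{i,j}\big(g(X_{ij})^2-2\xi_{ij}g(X_{ij})\big)$$

over $\mathcal G$. For fixed $g$ we have $\mathbb EQ(g)=\|g\|^2$, so $\mathbb EQ(\hat g)\le\inf_{\mathcal G}\|g\|^2$. Also,

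$$\mathbb E_UQ(g)=\|g\|^2-2\langle\bar U,g\rangle\ge\tfrac34\|g\|^2-4\|\bar U\|^2.$$

Let $Q_\beta$ be $Q$ with each $\xi_{ij}$ replaced by $\mathcal T_\beta\xi_{ij}$, and define

$$\nu(g)=\mathbb E_UQ_\beta(g)-Q_\beta(g),\qquad \Gamma=\sup_{g\in\mathcal G\cup\{0\}}\big(\nu(g)-\tfrac14\|g\|^2\big),\qquad D=\frac{4B_1}N\sum_{i,j}(|\xi_{ij}|-\beta)_+.$$

Since $|g|\le2B_1$, we have $|Q(g)-Q_\beta(g)|\le D$. Hence, simultaneously for all $g\in\mathcal G$,

$$\tfrac34\|g\|^2-4\|\bar U\|^2\le\mathbb E_UQ(g)\le Q(g)+D+\mathbb E_UD+\Gamma+\tfrac14\|g\|^2.$$

Put $g=\hat g$ in the outer inequality and take expectations:

$$\tfrac12\mathbb E\|\hat g\|^2\le\inf_{\mathcal G}\|g\|^2+4\,\mathbb E\|\bar U\|^2+2\,\mathbb ED+\mathbb E\Gamma. \tag{S.1}$$

*Step 2. The bound $\mathbb E_U\Gamma\le2^{16}\rho$.* By bounded convergence, $\Gamma$ is a supremum over a fixed countable class. By monotone convergence, we may therefore replace $\mathcal G\cup\{0\}$ by a finite subset containing $0$. Let $M(r)\ge0$ be the maximum of $\nu(g)$ over the members with $\|g\|^2\le r$.

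For $|\eta|\le\beta$, the map $t\mapsto t^2-2\eta t$ on $[-2B_1,2B_1]$ is $K$-Lipschitz and bounded in absolute value by $2B_1K\le K^2/2$. So, given the $U_i$, the process $\nu$ is a sum of $N$ independent centered vectors with coordinates at most $b=K^2/N$. For $r\ge\rho$, (2.3) gives $KR(r)\le\sqrt{r\rho}$. Lemma S.2, with $u_{ij}(g)=g(X_{ij})$, then yields

$$b+\mathbb E_UM(r)\le\rho+2KR(r)\le3\sqrt{r\rho}.$$

Apply Lemma S.1 at $r_k=4^k\rho$, $k\ge0$, with $t=r_k/32$:

$$\mathbb E_U\Big(M(r_k)-\frac{r_k}{16}\Big)_+\le\frac{(3\sqrt{r_k\rho})^3}{(r_k/32)^2}=27\cdot2^{10-k}\rho.$$

Given $g$, let $k\ge0$ be the least index with $\|g\|^2\le r_k$. Then $\nu(g)\le M(r_k)$ and $r_k\le\rho+4\|g\|^2$. Consequently

$$\Gamma\le\frac\rho{16}+\sum_{k\ge0}\Big(M(r_k)-\frac{r_k}{16}\Big)_+,\qquad\text{so}\qquad \mathbb E_U\Gamma\le\frac{\rho}{16}+27\cdot2^{11}\rho\le2^{16}\rho. \tag{S.2}$$

*Step 3. Choice of $\beta$.* If $N=1$, the theorem follows from $\|\hat g\|^2\le4B_1^2$. Let $N\ge2$, so that $B_1^2+B_3^2\le3\iota$, and take $\beta=B_2\log n+B_3\log N$. Then

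$$(|\xi_{ij}|-\beta)_+\le(|U_i(X_{ij})|-B_2\log n)_++(|\epsilon_{ij}|-B_3\log N)_+.$$

The inequality $x_+\le e^x$ and Assumption 2 give

$$\mathbb ED\le8B_1\Big(\frac{B_2}n+\frac{B_3}N\Big)\le\frac{4(B_1^2+B_2^2)}n+\frac{12\iota}N.$$

The $U_i$ are independent and centered, and $x^2\le2(e^{|x|}-1)$, so

$$\mathbb E\|\bar U\|^2=n^{-1}\mathbb EU_1(X_{11})^2\le2B_2^2/n.$$

Finally, $K^2\le24\iota$ by the Cauchy–Schwarz inequality, whence $\rho\le24\big(r^*\max\{\iota,\sqrt\iota\}+\iota/N\big)$. Substituting these three bounds and (S.2) into (S.1) proves (2.4). ∎

**Remark S.1.** Steps 1 and 2 hold for every $\beta$ and use only finite second moments of the $\xi_{ij}$. Other tail conditions therefore change only Step 3. For instance, if $|\xi_{ij}|\le\beta$, then $D=0$ and no logarithm appears. If $\hat f\in\mathcal F$ misses the minimum in (2.2) by $\delta$ in expectation, then $\mathbb EQ(\hat g)\le\inf_{\mathcal G}\|g\|^2+\delta$, and the bound increases by $2\delta$.

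**Proof of Corollary 2.1.** Both sides are homogeneous of degree two under a common rescaling of the responses and the class. We may thus assume $B_1=1$, so that $\iota\ge1$.

Let $G$ be a nonempty finite subset of $\{g\in\mathcal G:\|g\|^2\le r\}$, and put

$$A=\mathbb E\max_{g\in G}\Big|\frac1N\sum_{i,j}\sigma_{ij}g(X_{ij})\Big|,\qquad \Delta=\max_{g\in G}\|g\|_{\mathcal X}.$$

Lemma S.2 with $h_{ij}(g)=-g(X_{ij})^2$ and $K=4$ gives $\mathbb E\Delta^2\le r+8A$.

Given the design, $G$ is covered by at most $\mathcal N$ balls of radius $1/N$ whose centers have empirical norm at most $\Delta+1/N$. We use the finite maximal inequality (Massart, 2000): for $v_1,\dots,v_q\in\mathbb R^N$,

$$\mathbb E\max_k\Big|\sum_l\sigma_lv_{kl}\Big|\le\sqrt{2\log(2q)}\,\max_k|v_k|_2.$$

Apply it to the centers and average over the design. The Cauchy–Schwarz inequality gives

$$A\le\frac1N+\Big(\sqrt{r+8A}+\frac1N\Big)\sqrt{\frac{2H}N}\le\sqrt{\frac{2rH}N}+\frac A2+\frac{11H}N,$$

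where we used $4\sqrt{AH/N}\le A/2+8H/N$ and $H\ge1$. Hence $R(r)\le25\sqrt{rH/N}$ for $r\ge H/N$. Thus $625H/N$ is a fixed point, and (2.5) proves the first claim.

The second claim follows from the VC covering bound (Györfi et al., 2002, Lemma 9.2 and Theorem 9.4). For a class bounded by $B_1$ and $N,V\ge2$, it gives $\log\mathcal N\le CV\log N$ for every design, with $C$ universal. ∎

**Proof of Theorem 3.1.** We quote two facts about ReLU networks.

(a) Under Assumption 3, for integers $L,W\ge3$, some network of depth at most $c_3L\log L$ and width at most $c_3W\log W$ approximates $f^\circ$ uniformly within $C(s,d)B_4(LW)^{-2s/d}$ (Jiao et al., 2023, Corollary 3.1).

(b) The subgraphs of networks with a fixed architecture of $P$ parameters and $\ell$ layers have VC dimension at most $CP\ell\log P$, with $C$ universal (Bartlett et al., 2019).

Truncation at $B_1$ increases neither the approximation error nor this dimension. So $V\lesssim(LW)^2(\log N)^5$. Since $\iota\lesssim(\log N)^2$, Corollary 2.1 gives

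$$\mathcal E_{f^\circ}(\hat f)\lesssim(LW)^{-4s/d}+\frac1n+\frac{(LW)^2(\log N)^8}N.$$

For the stated $LW$, the first and last terms both have order $N^{-2s/(2s+d)}(\log N)^{16s/(2s+d)}$. ∎

## S.3 Proofs of Lemmas

**Proof of Lemma S.1.** We combine the stopping argument of Hoffmann-Jørgensen (1974) with the one behind Doob's maximal inequality. Let $S_k=w_1+\dots+w_k$, with $S_0=0$, and fix $a\ge0$. For $1\le k\le N$, let $A_k$ be the event that $k$ is the first index with $p(S_k)>a+t$. These events are disjoint and cover $\{M>a+t\}$.

On $A_k$, subadditivity gives $M\le a+t+b+p(S_N-S_k)$. The last term is independent of $A_k$, and its mean is at most $\mathbb EM$ by Jensen's inequality. Hence

$$\mathbb E\big[(M-a-t)_+\mathbf 1_{A_k}\big]\le\mu\,\mathbb P(A_k).$$

Jensen's inequality also gives $\mathbb E[M\mid w_1,\dots,w_k]\ge p(S_k)>a+t$ on $A_k$. Hence

$$t\,\mathbb P(A_k)\le\mathbb E\big[(M-a)_+\mathbf 1_{A_k}\big].$$

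Summing over $k$ yields $\mathbb E(M-a-t)_+\le(\mu/t)\,\mathbb E(M-a)_+$. Use this with $a=t$ and then with $a=0$ to get $\mathbb E(M-2t)_+\le(\mu/t)^2\,\mathbb EM\le\mu^3/t^2$. ∎

**Proof of Lemma S.2.** Let $(h_l')$ be an independent copy of $(h_l)$. By Jensen's inequality and symmetry, the left side is at most

$$\mathbb E\max_g\sum_l(h_l'-h_l)(g)=\mathbb E\max_g\sum_l\sigma_l(h_l'-h_l)(g)\le2\,\mathbb E\max_g\sum_l\sigma_lh_l(g).$$

Fix everything except one sign $\sigma_l$. For any $a\in\mathbb R^G$,

$$\begin{aligned}
2\,\mathbb E_{\sigma_l}\max_g\big(a(g)+\sigma_lh_l(g)\big)&=\max_{g,g'}\big(a(g)+a(g')+h_l(g)-h_l(g')\big)\\
&\le\max_{g,g'}\big(a(g)+a(g')+K|u_l(g)-u_l(g')|\big)\\
&=2\,\mathbb E_{\sigma_l}\max_g\big(a(g)+\sigma_lKu_l(g)\big).
\end{aligned}$$

The last equality holds because $g$ and $g'$ may be interchanged to remove the absolute value. Replacing $h_l$ by $Ku_l$ for $l=1,\dots,N$ in turn completes the proof. ∎
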